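# Isoparametric submanifolds without a Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Terng, the focal set of an isoparametric submanifold of Euclidean space is the mirror arrangement of a finite Coxeter group. We determine when this remains true in pseudo-Euclidean space, for submanifolds with spacelike normal bundle and real principal curvatures. The shape operators are not assumed to be diagonalizable. For irreducible focal arrangements in codimension $r\ge3$, the theorem holds when the index is less than $r$ and fails for every larger or equal index. The counterexamples have deformed root systems as focal sets and have no continuous symmetries. They depend on $r-1$ continuous parameters.

## 1. Introduction and results

A submanifold of Euclidean space is isoparametric if its normal bundle is flat and its principal curvatures along each parallel normal field are constant. The model examples are the principal orbits of the isotropy representations of symmetric spaces, such as the set of real symmetric matrices with a prescribed simple spectrum [PT].

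Two theorems govern these submanifolds. Terng [T], extending Münzner's work in codimension two [Mu], proved that the focal points in a normal space form the mirrors of a finite Coxeter group. Thorbergsson [Th] proved that a compact, full and irreducible example of codimension at least three is one of the model orbits. Both theorems also constrain small pieces, because every piece extends to a complete isoparametric submanifold [T].

The definition makes sense in the pseudo-Euclidean space $\mathbb R^d_s$, whose scalar product has $s$ negative squares. One asks that the characteristic polynomials of the shape operators be constant (see Hahn [H] for hypersurfaces). Reflection groups have been obtained in this setting for submanifolds of hyperbolic space [W], for diagonalizable shape operators [K], and for polar representations of reductive groups [GG].

However, a self-adjoint operator for an indefinite scalar product can have Jordan blocks. They do occur in isoparametric hypersurfaces [Ma, X], and they are essential in the classification of the isoparametric hypersurfaces of complex hyperbolic spaces [DDS]. The work that we know of on this case concerns hypersurfaces, mostly of small index (see also [S]). It leaves open whether the theorems of Terng and Thorbergsson survive without diagonalizability.

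We settle this question. To stay as close as possible to the Euclidean situation, we consider isoparametric submanifolds *of Euclidean type*: the normal spaces are positive definite and all principal curvatures are real. The focal set in a normal space is then a finite arrangement of affine hyperplanes with multiplicities, which does not depend on the point.

A focal hyperplane is a *mirror* if the reflection in it preserves the arrangement and its multiplicities. The arrangement is *irreducible* if the normals to its hyperplanes span the normal space and cannot be split into two nonempty mutually orthogonal sets.

**Theorem 1.1.** *Let $r\ge3$.*

1. *Let $M\subset\mathbb R^d_s$ be a connected isoparametric submanifold of Euclidean type and codimension $r$, with irreducible focal arrangement. If $s<r$, then every focal hyperplane is a mirror. The reflections in these hyperplanes generate a finite group, and the hyperplanes have a common point.*

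2. *For $d=r(r+5)/2$, the space $\mathbb R^d_r$ contains a full isoparametric submanifold of Euclidean type and codimension $r$ with the following irreducible focal arrangement. The normal space is*
$$\Big\{(\lambda_1,\dots,\lambda_r,\mu):\ \sum_i\lambda_i+2\mu=0\Big\},\qquad\text{with squared norm }\ \sum_i\lambda_i^2+2\mu^2,$$
*and the focal hyperplanes are*
$$\lambda_i=\lambda_j\ \ (\text{multiplicity }1),\qquad\lambda_i=\mu\ \ (\text{multiplicity }2).\tag{1.1}$$
*The reflections in these hyperplanes generate an infinite group.*

Products with a flat timelike factor give counterexamples for every $s>r$. Hence Terng's theorem holds exactly when the index is smaller than the codimension.

With its multiplicities halved, (1.1) is the deformed root system $A_r(m)$ of Chalykh, Feigin and Veselov [CFV] at $m=1/2$. That system was introduced in the study of Calogero–Moser operators.

Thorbergsson's theorem fails as well, and so does the rigidity that it implies.

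**Theorem 1.2.** *Let $r\ge3$. To each $a\in\mathbb R^r$ with distinct coordinates one can attach a submanifold $M_a\subset\mathbb R^d_r$ as in Theorem 1.1(2). All the $M_a$ have the same principal curvatures and multiplicities, and they satisfy the following.*

1. *If an open piece of $M_a$ is congruent to an open piece of $M_{a'}$, then $a'$ is a multiple of a permutation of $a$.*
2. *Only finitely many isometries of $\mathbb R^d_r$ carry an open piece of $M_a$ onto an open piece of $M_a$. In particular, no nonzero Killing field of $\mathbb R^d_r$ is tangent to an open piece of $M_a$.*

The paper is organized as follows. Section 2 collects the preliminaries. In Section 3 we prove a general result (Theorem 3.1) which realizes certain restrictions of root systems as focal arrangements. Section 4 treats the basic example, which gives Theorem 1.1(2), and a properly immersed variant of it. Theorem 1.2 is proved in Section 5. Section 6 contains more examples, including three of exceptional type. Theorem 1.1(1) is proved in Section 7.

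We do not classify the focal arrangements that can occur when $s\ge r$, and we make no claim about geodesic completeness.

## 2. Preliminaries

Let $M\subset\mathbb R^d_s$ be a connected isoparametric submanifold of Euclidean type. Passing to a covering, we may assume that the normal holonomy is trivial. The parallel normal fields $\xi_h$ are then indexed by the vectors $h$ of a Euclidean space $\mathfrak h$ of dimension $r$. The shape operators are given by $d\xi_h=-A_h$.

The $A_h$ commute, by the Ricci equation. Hence $TM$ is the orthogonal sum of their joint generalized eigenspaces $E_j$. On $E_j$, the operator $A_h$ is $\langle\kappa_j,h\rangle$ plus a nilpotent operator. The polynomial
$$\Theta(h)=\det(I-A_h)=\prod_j\big(1-\langle\kappa_j,h\rangle\big)^{m_j},\qquad m_j=\dim E_j,$$
does not depend on the point. So the curvature normals $\kappa_j\in\mathfrak h$ are constant, and the $E_j$ are smooth nondegenerate subbundles.

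For $\kappa_j\ne0$, the focal hyperplane $\mathcal H_j=\{h:\langle\kappa_j,h\rangle=1\}$ has multiplicity $m_j$. We call $M$ *full* if it lies in no affine hyperplane, degenerate or not.

### 2.1. Symmetric pairs

We use the symmetric pairs of Oshima and Sekiguchi [OS]. Let $\mathfrak g$ be a real semisimple Lie algebra, and let $\langle\ ,\ \rangle$ be a positive multiple of its Killing form. Fix a Cartan involution $\theta$ and a maximal abelian subspace $\mathfrak a$ of its $(-1)$-eigenspace. Let $\Sigma$ be the restricted root system, with positive roots $\Sigma^+$, root spaces $\mathfrak g_\alpha$ and multiplicities $m_\alpha$.

Let $S$ be a proper subset of the simple roots, with $k\ge1$ elements. We assume that
$$\text{the roots }\beta\in S\text{ are pairwise orthogonal, with }m_\beta=1\text{ and }2\beta\notin\Sigma.\tag{2.1}$$
Let $\varepsilon$ be the character of the root lattice equal to $-1$ on $S$ and to $1$ on the other simple roots. Define an involution $\sigma$ of $\mathfrak g$ by $\sigma=\varepsilon(\alpha)\theta$ on $\mathfrak g_\alpha$, for $\alpha\in\Sigma\cup\{0\}$.

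Write $\mathfrak k$ and $\mathfrak p$ for the $(+1)$- and $(-1)$-eigenspaces of $\sigma$. Let $K$ be a connected group with Lie algebra $\mathfrak k$ acting on $\mathfrak p$ by the adjoint action, which we write $y.X$. For $\alpha\in\Sigma^+$ put
$$\mathfrak k_\alpha=\{X+\sigma X:X\in\mathfrak g_\alpha\},\qquad\mathfrak p_\alpha=\{X-\sigma X:X\in\mathfrak g_\alpha\}.$$
Then $\mathfrak p=\mathfrak a\oplus\bigoplus\mathfrak p_\alpha$ is an orthogonal sum. The scalar product is positive definite on $\mathfrak a$, and definite of sign $\varepsilon(\alpha)$ on $\mathfrak p_\alpha$.

We set
$$\mathfrak h=\bigcap_{\beta\in S}\ker\beta\subset\mathfrak a,\qquad\Sigma'=\Sigma^+\setminus S,\qquad\mathfrak q=\bigoplus_{\alpha\in\Sigma'}\mathfrak k_\alpha,\qquad\mathfrak r=\bigoplus_{\alpha\in\Sigma'}\mathfrak p_\alpha.$$
By (2.1), no root of $\Sigma'$ vanishes identically on $\mathfrak h$. We call $h_0\in\mathfrak h$ *regular* if $\alpha(h_0)\neq0$ for all $\alpha\in\Sigma'$. If $\mathfrak l$ is the centralizer of $\mathfrak h$, then $\mathfrak l^\perp=\mathfrak q\oplus\mathfrak r$ and $\mathfrak k=(\mathfrak k\cap\mathfrak l)\oplus\mathfrak q$.

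For $\beta\in S$ we have $\sigma=-\theta$ on $\mathfrak g_\beta$. So we can choose $e_\beta\in\mathfrak g_\beta$ such that $h_\beta=[e_\beta,\sigma e_\beta]$, $e_\beta$, $\sigma e_\beta$ is an $\mathfrak{sl}_2$-triple. Put
$$n_\beta=h_\beta+e_\beta-\sigma e_\beta,\qquad\mathfrak n=\operatorname{span}\{n_\beta:\beta\in S\}\subset\mathfrak p\cap\mathfrak l.$$

**Lemma 2.1.**

(a) *The space $\mathfrak n$ is orthogonal to $\mathfrak h\oplus\mathfrak n\oplus\mathfrak r$, and $\dim\mathfrak p=\dim\mathfrak h+\dim\mathfrak r+2k$.*

(b) *$[\mathfrak k\cap\mathfrak l,\mathfrak n]\subset\mathfrak n$.*

(c) *Let $z\in h+\mathfrak n$ and $z_0\in h_0+\mathfrak n$, with $h,h_0\in\mathfrak h$ and $h_0$ regular. Then $\operatorname{ad}z$ maps $\mathfrak q$ into $\mathfrak r$, and $\operatorname{ad}z_0:\mathfrak q\to\mathfrak r$ is bijective. The endomorphism $\operatorname{ad}z\circ(\operatorname{ad}z_0)^{-1}$ of $\mathfrak r$ has the eigenvalues $\alpha(h)/\alpha(h_0)$, $\alpha\in\Sigma'$, with multiplicities $m_\alpha$.*

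*Proof.* The $k$ copies of $\mathfrak{sl}_2$ commute with each other and with $\mathfrak h$. In its own copy, $n_\beta$ is the nilpotent matrix $\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. Hence $\mathfrak h\oplus\mathfrak n$ is abelian and the elements of $\mathfrak n$ are ad-nilpotent. It follows that $\mathfrak n\perp\mathfrak h\oplus\mathfrak n$. Also $\mathfrak n\subset\mathfrak l\perp\mathfrak r$. The dimension formula follows from $m_\beta=1$. This proves (a).

The algebra $\mathfrak k\cap\mathfrak l$ is spanned by the vectors $e_\beta+\sigma e_\beta$ and by $\mathfrak k\cap\mathfrak g_0$. The latter is compact, so it annihilates the lines $\mathfrak g_{\pm\beta}$. The vector $e_\beta+\sigma e_\beta$ multiplies $n_\beta$ by $-2$ and annihilates the other generators of $\mathfrak n$. This proves (b).

Since $z,z_0\in\mathfrak l\cap\mathfrak p$, the operators $\operatorname{ad}z$ and $\operatorname{ad}z_0$ preserve $\mathfrak l^\perp$ and interchange $\mathfrak q$ and $\mathfrak r$. They differ from $\operatorname{ad}h$ and $\operatorname{ad}h_0$ by nilpotent operators, and all these operators commute. So $\operatorname{ad}z_0$ is invertible on $\mathfrak l^\perp$. Moreover, $\operatorname{ad}z\,(\operatorname{ad}z_0)^{-1}$ differs from $\operatorname{ad}h\,(\operatorname{ad}h_0)^{-1}$ by a commuting nilpotent operator. The operator $\operatorname{ad}h\,(\operatorname{ad}h_0)^{-1}$ is the scalar $\alpha(h)/\alpha(h_0)$ on $\mathfrak p_\alpha$, which proves (c). ∎

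## 3. Finding the submanifolds

We first describe the idea. The $K$-orbit of a generic point of $\mathfrak a$ is isoparametric, with normal space $\mathfrak a$ and the Weyl group as Coxeter group. We would like to replace $\mathfrak a$ by the intersection of walls $\mathfrak h$, since the hyperplanes that the other walls cut on $\mathfrak h$ need not be mirrors.

In indefinite signature two eigenvalues can collide in a Jordan block. The abelian space $\mathfrak a$ then degenerates to $\mathfrak h\oplus\mathfrak n$, on which the scalar product has radical $\mathfrak n$. We remove this radical by passing from $\mathfrak p$ to $F^\perp/F$, for an isotropic subspace $F$. The choice of $F$ is free, and it does not affect the principal curvatures. This is the origin of the continuous parameters.

Let $F\subset\mathfrak p$ be a totally isotropic subspace of dimension $k$ such that the open set
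$$K_F=\{y\in K:\ F\text{ and }y.\mathfrak n\text{ are nondegenerately paired}\}$$
is not empty. The span of the vectors $h_\beta-e_\beta+\sigma e_\beta$ is one such $F$. The quotient $V=F^\perp/F$ is a pseudo-Euclidean space, and we write $[X]$ for the class of $X\in F^\perp$.

For $y\in K_F$ and $w\in\mathfrak h\oplus\mathfrak r$, there is a unique $n\in\mathfrak n$ such that $y.(w+n)\perp F$. We define
$$\iota_y(w)=[\,y.(w+n)\,]\in V,\qquad\xi_h(y)=\iota_y(h)\quad(h\in\mathfrak h).\tag{3.1}$$

**Theorem 3.1.** *Let $h_0\in\mathfrak h$ be regular. The map $\xi_{h_0}:K_F\to V$ has constant rank. The image $M$ of any sufficiently small connected open set is a full isoparametric submanifold of Euclidean type and codimension $\dim\mathfrak h$. Its parallel normal fields are the $\xi_h$, and*
$$\Theta(h)=\prod_{\alpha\in\Sigma'}\left(\frac{\alpha(h_0+h)}{\alpha(h_0)}\right)^{m_\alpha}.\tag{3.2}$$
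*Thus, after a translation by $h_0$, the focal arrangement is the restriction of the root arrangement to $\mathfrak h$. The multiplicities of roots that cut the same hyperplane are added.*

*Proof.* The proof has three steps.

*Step 1. The map $\iota_y:\mathfrak h\oplus\mathfrak r\to V$ is a linear isometry onto $V$.*

It preserves scalar products by Lemma 2.1(a). Its domain is nondegenerate and has dimension $\dim\mathfrak p-2k=\dim V$.

*Step 2. The differential of $\xi_h$.*

Write $\xi_h(y)=[y.z_h]$, with $z_h=z_h(y)\in h+\mathfrak n$. Differentiate along the curve $y\exp(tb)$, where $b=b'+q$ with $b'\in\mathfrak k\cap\mathfrak l$ and $q\in\mathfrak q$. The derivative of $y.z_h$ at $t=0$ is
$$y.\big([q,z_h]+[b',z_h]+\dot z_h\big).$$
Here $[q,z_h]\in\mathfrak r$, and the last two terms lie in $\mathfrak n$ by Lemma 2.1(b). The derivative is orthogonal to $F$, because $y.z_h$ always is. Therefore
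$$d\xi_h(b)=\iota_y([q,z_h]).\tag{3.3}$$

*Step 3. The shape operators.*

By (3.3) and Lemma 2.1(c), $d\xi_{h_0}$ has image $\iota_y(\mathfrak r)$ and kernel $\mathfrak k\cap\mathfrak l$. So $\xi_{h_0}$ is locally a submersion onto a submanifold $M$. The tangent space of $M$ is $\iota_y(\mathfrak r)$, and its normal space is the positive definite space $\iota_y(\mathfrak h)$.

Every $d\xi_h$ vanishes on $\mathfrak k\cap\mathfrak l$, so $\xi_h$ descends to a normal field along $M$. Its derivative is tangent by (3.3), hence it is parallel. Identifying the tangent space with $\mathfrak r$ through $\iota_y$, we obtain
$$A_h=-\operatorname{ad}z_h\circ(\operatorname{ad}z_{h_0})^{-1}.\tag{3.4}$$
By Lemma 2.1(c), the eigenvalues of $A_h$ are the real constants $-\alpha(h)/\alpha(h_0)$. This gives (3.2).

Finally, a constant vector normal to $M$ is a parallel normal field $\xi_h$ with $A_h=0$. Then every root vanishes on $h$, and so $h=0$. Hence $M$ is full. ∎

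The focal hyperplanes of $M$ meet only at $h=-h_0$. The corresponding focal point is the origin of $V$.

## 4. The basic example

Let $W=\mathbb R^{r+2}$, with standard basis $e_1,\dots,e_{r+2}$ and Lorentz form
$$(u,w)=u_1w_1+\dots+u_{r+1}w_{r+1}-u_{r+2}w_{r+2}.$$
Take $\mathfrak g=\mathfrak{sl}(r+2,\mathbb R)$ with $\langle X,Y\rangle=\operatorname{tr}XY$ and $\theta X=-X^T$. Let $\mathfrak a$ be the diagonal subalgebra, and let $S$ consist of the last simple root.

Then $\mathfrak p$ is the space of traceless self-adjoint operators of $W$, and $K=SO_0(r+1,1)$ acts on it by conjugation. For $u,w\in W$, let $u\cdot w$ be the self-adjoint operator
$$x\mapsto\tfrac12\big((u,x)w+(w,x)u\big).$$
It satisfies $\operatorname{tr}\big(X(u\cdot w)\big)=(Xu,w)$ for self-adjoint $X$. With the null vector $v_0=e_{r+1}-e_{r+2}$, we have
$$\mathfrak h=\Big\{\operatorname{diag}(\lambda_1,\dots,\lambda_r,\mu,\mu):\sum\lambda_i+2\mu=0\Big\},\qquad\mathfrak n=\mathbb R\,v_0\cdot v_0.$$

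We shall use the following elementary fact several times:

$(*)$ *If $X$ is self-adjoint and $(Xv,v)=0$ on a nonempty open subset of the null cone, then $X$ is scalar.*

Fix a regular $h_0\in\mathfrak h$. Let $f\in\mathfrak p$ be nonzero with $\operatorname{tr}f^2=0$, and take $F=\mathbb Rf$. Then $y\in K_F$ if and only if $(fv,v)\neq0$, where $v=yv_0$. By $(*)$, the set $K_F$ is not empty. We write $V_f=f^\perp/\mathbb Rf$, and $M_f$ for any of the submanifolds given by Theorem 3.1.

*Proof of Theorem 1.1(2).* The roots of $\Sigma'$ restrict to the forms $\lambda_i-\lambda_j$, once each, and to the forms $\lambda_i-\mu$, twice each. So the focal arrangement of $M_f$ is (1.1).

By Step 1 above, $V_f$ is isometric to $\mathfrak h\oplus\mathfrak r$. Its dimension is $r+\binom r2+2r=r(r+5)/2$. The roots of $\Sigma'$ with $\varepsilon(\alpha)=-1$ are the $r$ roots that involve the last coordinate. Hence $V_f$ has index $r$.

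The form $\lambda_i-\mu$ is dual to the vector
$$\nu_i=\operatorname{diag}\big(0,\dots,1,\dots,0,-\tfrac12,-\tfrac12\big),$$
with $1$ in position $i$. The form $\lambda_i-\lambda_j$ is dual to $\nu_i-\nu_j$. We have $\langle\nu_i,\nu_i\rangle=3/2$ and $\langle\nu_i,\nu_j\rangle=1/2$ for $i\neq j$. So the arrangement is irreducible.

The hyperplanes $\lambda_1=\mu$ and $\lambda_2=\mu$ meet at an angle $\varphi$ with $\cos\varphi=1/3$. The product of their reflections is a rotation through $2\varphi$. Since $2\cos2\varphi=-14/9$ is not an algebraic integer, this rotation has infinite order. ∎

The phenomenon is not confined to small pieces. With one more unit of index there are properly immersed examples.

**Corollary 4.1.** *For $d=r(r+5)/2$, the space $\mathbb R^{d+2}_{r+1}$ contains a properly immersed isoparametric submanifold of Euclidean type and codimension $r$ with focal arrangement (1.1).*

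*Proof.* The ambient space is $\mathfrak p$ itself. This time take $f=\operatorname{diag}(1,\dots,1,-r-1)$, so that $(fv,v)>0$ for every null $v\ne0$.

Let $\mathcal B$ be the manifold of pairs $(y.z,\mathbb Rv)$, where $y\in K$, $z\in h_0+\mathfrak n$ and $v=yv_0$. Sending such a pair to the line $\mathbb Rv$ and the eigenlines of $y.z$ in $v^\perp/\mathbb Rv$ makes $\mathcal B$ an affine bundle over a compact manifold. Its fibres are parallel to $v\cdot v^\perp$, and $\dim\mathcal B=\dim\mathfrak r+1$.

Consider the map $\mathcal B\times\mathbb R\to\mathfrak p$ given by $(y.z,\mathbb Rv,\tau)\mapsto y.z+\tau f$. The space $v\cdot v^\perp$ is orthogonal to $v\cdot v$, while $f$ is not. So the map is affine and injective on each fibre, and hence it is proper.

The computation of Step 2 shows that the image of its differential is $y.(\mathfrak r\oplus\mathfrak n)\oplus\mathbb Rf$. By dimension, it is an immersion. Its normal vectors are the $y.z_h$, where $z_h\in h+\mathfrak n$ is chosen so that $y.z_h\perp f$. The same computation shows that these fields are parallel.

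The shape operator $A_h$ vanishes on $y.\mathfrak n\oplus\mathbb Rf$. On the quotient, identified with $\mathfrak r$, it induces $-\operatorname{ad}z_h(\operatorname{ad}z)^{-1}$. So $\Theta$ is again given by (3.2). ∎

## 5. The continuous parameters

We keep the notation of Section 4, with $f$ null. Theorem 1.2 rests on the fact that an open piece of $M_f$ determines $f$.

**Lemma 5.1.** *Let $T:V_f\to V_{f'}$ be an isometry that carries an open piece of $M_f$ onto an open piece of $M_{f'}$. Then there are $g\in O(W)$ and $\gamma\in\mathbb R\setminus\{0\}$ such that $gfg^{-1}=\gamma f'$ and $T[X]=\pm[gXg^{-1}]$.*

We first deduce the theorem and then prove the lemma.

*Proof of Theorem 1.2.* Given $a\in\mathbb R^r$ with distinct coordinates, put
$$p=-\tfrac12\sum a_i,\qquad q=\Big(p^2+\tfrac12\sum a_i^2\Big)^{1/2}>0,\qquad f_a=\operatorname{diag}(a_1,\dots,a_r)\oplus\begin{pmatrix}p&q\\-q&p\end{pmatrix}.$$
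Then $f_a$ is self-adjoint and $\operatorname{tr}f_a=\operatorname{tr}f_a^2=0$. Its eigenvalues $a_1,\dots,a_r,p\pm iq$ are distinct.

Set $M_a=M_{f_a}$, and identify $V_{f_a}$ isometrically with $\mathbb R^d_r$. By (3.2), the principal curvatures do not depend on $a$.

Part (1) follows from Lemma 5.1 by comparing the real eigenvalues of $f_a$ and $f_{a'}$.

For part (2), the relation $gf_ag^{-1}=\gamma f_a$ forces $\gamma=\pm1$. The centralizer of $f_a$ in $O(W)$ is finite, because its elements act by signs on an orthogonal complex eigenbasis of $f_a$. So there are finitely many possible $g$, and finitely many $T$. ∎

*Proof of Lemma 5.1.* The isometry $T$ preserves focal sets. It therefore fixes the origin and is linear. The proof has four steps.

*Step 1. The shape operators determine the null subspace*
$$\Pi_f(v)=\{[v\cdot u]:(v,u)=(fv,u)=0\},\qquad v=yv_0.$$

Write $z_h=h+c(h)\,v_0\cdot v_0$, where $c(h)=-\langle f,y.h\rangle/(fv,v)$. Put $\alpha_i=\lambda_i-\mu$.

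For $w$ in the plane spanned by $e_{r+1}$ and $e_{r+2}$, let $e_i\wedge w\in\mathfrak q$ be the operator $x\mapsto(e_i,x)w-(w,x)e_i$. A direct computation gives
$$[e_i\wedge w,z_h]=2\,e_i\cdot\big(\alpha_i(h)\,w-c(h)(w,v_0)v_0\big).$$
So, by (3.4), the nilpotent part of $A_h$ on the two-dimensional space belonging to $\alpha_i$ has its image in the line spanned by $\iota_y(e_i\cdot v_0)$. This nilpotent part is nonzero if $\alpha_i(h)=0$ and $c(h)\ne0$.

The representation of $K$ on $\mathfrak p$ is irreducible. Hence, for a fixed $h\ne0$, the analytic function $y\mapsto\langle f,y.h\rangle$ does not vanish identically. The remaining spaces $E_j$ are one-dimensional and contribute no nilpotent part.

It follows that, on a dense open set, the images of the nilpotent parts of the shape operators span $\bigoplus_i\mathbb R\,\iota_y(e_i\cdot v_0)$. This space is $\Pi_f(v)$.

*Step 2. The spaces $\Pi_f(v)$ are the tangent spaces of an immersion.*

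Shrinking the piece and changing the sign of $f$ if necessary, we may assume $(fv,v)>0$. After normalizing $v$, the piece submerses onto an open subset of the $r$-dimensional manifold
$$Q_f=\{v\in W:(v,v)=0,\ (fv,v)=1\}.$$
Put $x_f(v)=v\cdot v$ on $Q_f$. Since $\langle f,x_f\rangle=1$, the form $\omega_f=[dx_f]$ is a closed $V_f$-valued one-form. It is injective at each $v$, with image $\Pi_f(v)$.

For $X\in f^\perp$, the function $\phi_X(v)=(Xv,v)$ satisfies $d\phi_X=\langle[X],\omega_f\rangle$. We claim:

$(**)$ *Every symmetric bilinear form $b$ on $T_vQ_f$ is the Hessian of some $\phi_X$ with a critical point at $v$.*

Indeed, take an orthonormal basis $u_1,\dots,u_r$ of $T_vQ_f$, and put
$$X=\tfrac12\sum b(u_i,u_j)\,u_i\cdot u_j+c_1\,v\cdot v+c_2I.$$
Choose $c_1$ and $c_2$ so that $\operatorname{tr}X=\langle f,X\rangle=0$. For $w\in Q_f$,
$$\phi_X(w)=\tfrac12\sum b(u_i,u_j)(u_i,w)(u_j,w)+c_1(v,w)^2.$$
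The functions $(u_i,w)$ are local coordinates centred at $v$. The function $(v,w)=-\frac12(w-v,w-v)$ vanishes to second order at $v$. This proves $(**)$.

A vector in the kernel of the differential of $v\mapsto\Pi_f(v)$ would lie in the radical of all these Hessians. So $v\mapsto\Pi_f(v)$ is an immersion into the Grassmannian.

*Step 3. $T$ matches $x_f$ with $x_{f'}$, up to a translation and a constant factor.*

By Steps 1 and 2, there is a diffeomorphism $\psi$ between connected open subsets of $Q_f$ and $Q_{f'}$ such that $T\Pi_f(v)=\Pi_{f'}(\psi v)$. Hence
$$\psi^*\omega_{f'}=T\circ\omega_f\circ L$$
for a smooth field $L$ of invertible endomorphisms of the tangent spaces. Consequently, $d\phi_X\circ L$ is closed for every $X\in f^\perp$.

Evaluate its exterior derivative at a critical point of $\phi_X$. By $(**)$, we get $b(u,Lu')=b(u',Lu)$ for every symmetric $b$. Taking $b$ of rank one shows that every covector is an eigenvector of $L$. So $L=cI$ for a function $c$.

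Now $dc\wedge d\phi_X=0$ for all $X$. The forms $d\phi_X$ span each cotangent space and $r\ge2$, so $c$ is a nonzero constant. Integrating, we obtain
$$[x_{f'}(\psi v)-x_{f'}(\psi w)]=c\,T[x_f(v)-x_f(w)].\tag{5.1}$$

*Step 4. $\psi$ is linear.*

The vector $x_f(v)-x_f(w)$ has squared norm $-2(v,w)^2$. So (5.1) gives $(\psi v,\psi w)^2=c^2(v,w)^2$. Each of our two connected sets lies in one half of the null cone, where scalar products are nonpositive. Therefore
$$(\psi v,\psi w)=|c|\,(v,w).$$
An open subset of $Q_f$ spans $W$. Hence $\psi=|c|^{1/2}g$ for some $g\in O(W)$.

It follows that $|c|(f'gv,gv)=1=(fv,v)$ on an open subset of $Q_f$. By homogeneity and $(*)$, the traceless operator $|c|g^{-1}f'g-f$ is zero.

Finally, (5.1) shows that $T[X]=\operatorname{sgn}(c)\,[gXg^{-1}]$ when $X$ is one of the differences $x_f(v)-x_f(w)$. These differences span $V_f$. Indeed, if $[X]$ is orthogonal to all of them, then $\phi_X$ is constant on an open set, and $(*)$ gives $X\in\mathbb Rf$. ∎

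## 6. More examples

Theorem 3.1 applies to every pair $(\mathfrak g,S)$ satisfying (2.1). Restrictions of root systems of this kind also appear in Feigin's construction of generalized Calogero–Moser operators [F]. We record two families.

**Type $A$.** Take $\mathfrak g=\mathfrak{sl}(p+2k,\mathbb R)$, and let $S$ consist of $k$ pairwise nonadjacent simple roots. The codimension is $p+k-1$. The normal space has coordinates $\lambda_1,\dots,\lambda_p,\mu_1,\dots,\mu_k$, subject to $\sum\lambda_i+2\sum\mu_a=0$, and squared norm $\sum\lambda_i^2+2\sum\mu_a^2$.

The focal hyperplanes $\lambda_i=\lambda_j$, $\lambda_i=\mu_a$ and $\mu_a=\mu_b$ have multiplicities $1$, $2$ and $4$, respectively. These are arrangements of the deformed root systems of Sergeev and Veselov [SV].

If $p,k\ge1$ and $p+k\ge3$, two of the hyperplanes of multiplicity $2$ meet at an angle with cosine $1/3$ or $2/3$. As in Section 4, the reflections then generate an infinite group.

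**Types $D$ and $E$.** Let $\mathfrak g$ be split, simple and simply laced of rank at least four, and let $S=\{\beta\}$. A positive root orthogonal to $\beta$ gives a focal hyperplane of multiplicity $1$. A subsystem of type $A_2$ containing $\beta$ gives one of multiplicity $2$.

The root $\beta$ lies in a subsystem of type $A_3$. Hence the angle $\arccos(1/3)$ occurs, and the reflection group is again infinite. For the exceptional algebras we obtain the following data.

| $\mathfrak g$ | $\dim V$ | codimension | hyperplanes of multiplicity 1 | hyperplanes of multiplicity 2 |
|---|---|---|---|---|
| $E_6$ | 40 | 5 | 15 | 10 |
| $E_7$ | 68 | 6 | 30 | 16 |
| $E_8$ | 126 | 7 | 63 | 28 |

## 7. The case $s<r$

We return to an arbitrary connected isoparametric submanifold $M$ of Euclidean type. The next lemma adapts the classical focal manifold argument of [Mu, T]. It makes no assumption on the Jordan blocks in the spaces $E_l$ with $l\neq j$.

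**Lemma 7.1.** *If $\kappa_j\ne0$ and the scalar product is definite on $E_j$, then $\mathcal H_j$ is a mirror.*

*Proof.* A nilpotent self-adjoint operator on a definite space is zero. So $A_h=\langle\kappa_j,h\rangle I$ on $E_j$.

Choose $h_0\in\mathcal H_j$ on no other focal hyperplane, and set $\pi(p)=p+\xi_{h_0}(p)$. The differential $d\pi=I-A_{h_0}$ has kernel $E_j$ and nondegenerate image $E'=\bigoplus_{l\ne j}E_l$. Locally, $\pi$ is therefore a submersion onto a nondegenerate submanifold $Z$.

Fix $z\in Z$ and a connected piece $\Lambda$ of the fibre $\pi^{-1}(z)$. Let $N$ be the normal space of $Z$ at $z$, and let $B_\xi$, $\xi\in N$, be the shape operators of $Z$ at $z$. The function $P(\xi)=\det(I-B_\xi)$ is a polynomial on $N$.

For $p\in\Lambda$, the Weingarten formula gives $B_{\xi_h(p)}=A_h(I-A_{h_0})^{-1}$ on $E'$. Hence
$$P(\xi_h(p))=R(h),\qquad\text{where}\quad R(h)=\prod_{l\ne j}\left(\frac{1-\langle\kappa_l,h_0+h\rangle}{1-\langle\kappa_l,h_0\rangle}\right)^{m_l}.\tag{7.1}$$

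Write $h=h'+te$, with $e=\kappa_j/|\kappa_j|$ and $h'\perp e$. Along $\Lambda$ we have
$$d\xi_{h'}=0,\qquad d\xi_e=-|\kappa_j|I.$$
So the vectors $\xi_{h'}$ are constant on $\Lambda$. Their common orthogonal complement $N'$ in $N$ is nondegenerate, of dimension $m_j+1\ge2$. Moreover, $\xi_e(\Lambda)$ is an open subset of the quadric $\{u\in N':\langle u,u\rangle=1\}$.

On this open subset, (7.1) reads
$$P(\xi_{h'}+tu)=R(h'+te).$$
The complexified quadric is irreducible, because $\dim N'\ge2$. So this polynomial identity in $u$ holds on the whole quadric. Replacing $u$ by $-u$, we get $R(h'-te)=R(h'+te)$.

Since $\Theta(h_0+h)$ is a constant multiple of $t^{m_j}R(h)$, the reflection in $\mathcal H_j$ preserves $\Theta$ up to sign. Hence it permutes the focal hyperplanes and preserves their multiplicities. ∎

*Proof of Theorem 1.1(1).* If $\mathcal H_j$ is not a mirror, then $E_j$ contains a timelike vector, by Lemma 7.1. The $E_j$ are mutually orthogonal. So at most $s$ focal hyperplanes fail to be mirrors. Let $U\subset\mathfrak h$ be the span of their curvature normals. Then $\dim U\le s<r$.

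The reflection in a mirror $\mathcal H_l$ is a symmetry of the arrangement. It therefore permutes the hyperplanes that are not mirrors, and its linear part preserves $U$. Hence $\kappa_l\in U$ or $\kappa_l\perp U$.

Thus every nonzero curvature normal lies in $U\cup U^\perp$. These normals span $\mathfrak h$, so at least one of them lies in $U^\perp$. By irreducibility, none lies in $U$. So $U=0$, and every focal hyperplane is a mirror.

The group generated by the reflections permutes the finitely many focal hyperplanes. The subgroup that preserves each of them is finite, since it fixes the intersection point of $r$ independent hyperplanes and sends each of their normals to itself or its opposite. So the whole group is finite. A finite group of affine isometries has a fixed point, and this point lies on every mirror. ∎

## References

[CFV] O. Chalykh, M. Feigin and A. Veselov, New integrable generalizations of Calogero–Moser quantum problem, *J. Math. Phys.* 39 (1998), 695–703.

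[DDS] J. C. Díaz-Ramos, M. Domínguez-Vázquez and V. Sanmartín-López, Isoparametric hypersurfaces in complex hyperbolic spaces, *Adv. Math.* 314 (2017), 756–805.

[F] M. Feigin, Generalized Calogero–Moser systems from rational Cherednik algebras, *Selecta Math.* 18 (2012), 253–281.

[GG] L. Geatti and C. Gorodski, Polar orthogonal representations of real reductive algebraic groups, *J. Algebra* 320 (2008), 3036–3061.

[H] J. Hahn, Isoparametric hypersurfaces in the pseudo-Riemannian space forms, *Math. Z.* 187 (1984), 195–208.

[K] N. Koike, Proper isoparametric semi-Riemannian submanifolds in a semi-Euclidean space, *Tsukuba J. Math.* 13 (1989), 131–146.

[Ma] M. A. Magid, Lorentzian isoparametric hypersurfaces, *Pacific J. Math.* 118 (1985), 165–197.

[Mu] H. F. Münzner, Isoparametrische Hyperflächen in Sphären, *Math. Ann.* 251 (1980), 57–71.

[OS] T. Oshima and J. Sekiguchi, Eigenspaces of invariant differential operators on an affine symmetric space, *Invent. Math.* 57 (1980), 1–81.

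[PT] R. S. Palais and C.-L. Terng, *Critical Point Theory and Submanifold Geometry*, Lecture Notes in Math. 1353, Springer, 1988.

[S] Y. Sasahara, 4-dimensional isoparametric hypersurfaces of index 2 in the pseudo-Riemannian space forms, arXiv:2403.11165.

[SV] A. N. Sergeev and A. P. Veselov, Deformed quantum Calogero–Moser problems and Lie superalgebras, *Comm. Math. Phys.* 245 (2004), 249–278.

[T] C.-L. Terng, Isoparametric submanifolds and their Coxeter groups, *J. Differential Geom.* 21 (1985), 79–107.

[Th] G. Thorbergsson, Isoparametric foliations and their buildings, *Ann. of Math.* 133 (1991), 429–446.

[W] B. Wu, Isoparametric submanifolds of hyperbolic spaces, *Trans. Amer. Math. Soc.* 331 (1992), 609–626.

[X] L. Xiao, Lorentzian isoparametric hypersurfaces in $H^{n+1}_1$, *Pacific J. Math.* 187 (1999), 377–397.

*Mathematics Subject Classification:* 53B25, 53B30, 53C40, 17B22.

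*Key words and phrases:* Isoparametric submanifolds. Pseudo-Euclidean spaces. Coxeter groups. Deformed root systems.
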